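\documentclass[10pt,reqno,oneside]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lop}{\mathcal L}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of critical blow-up]{A short proof of critical blow-up
for a semilinear Tricomi equation in the oscillatory regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcon, Nunes do Nascimento and Santos recently proved finite-time blow-up,
with lifespan at most $\exp(C\eps^{-p(p-1)})$, for a semilinear Tricomi
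equation with scale-invariant mass in the oscillatory regime, at the critical
Strauss-type exponent. We give a short, self-contained proof of their theorem
under weaker hypotheses. It uses one test function and one application of
Young's inequality. The test function is a weighted sum of two self-similar
solutions of the linear equation, cut off on a logarithmic time scale. No
differential inequality, iteration, or preliminary lower bound for the solution
is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This note concerns the lifespan of solutions to the Cauchy problem
\begin{equation}\label{eq:main}
 \begin{cases}
  u_{tt}-(1+t)^{2\ell}\Delta u+\dfrac{\mu^{2}}{(1+t)^{2}}\,u
  =(1+t)^{-\alpha}|u|^{p},
  &(t,x)\in(0,T)\times\R^{n},\\[0.5em]
  u(0,x)=\eps f(x),\qquad u_{t}(0,x)=\eps g(x),
  &x\in\R^{n}.
 \end{cases}
\end{equation}
Here $\eps>0$, $\ell>-1$, $\mu^2>1/4$, and the power $p>1$ is a root of the
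Strauss-type polynomial
\begin{equation}\label{eq:gamma}
 \gamma_\alpha(n,\ell;p)
 :=\bigl((1+\ell)n-1\bigr)p^2
 -\bigl((1+\ell)n+1-2\ell-2\alpha\bigr)p-2(1+\ell).
\end{equation}
The range $\mu^2>1/4$ is called oscillatory because every nonzero real solution
of $y''+\mu^2(1+t)^{-2}y=0$ then changes sign infinitely often.

The model case is the wave equation $u_{tt}-\Delta u=|u|^p$ with $n\geq2$, for
which the positive root of $\gamma_0(n,0;p)$ is the Strauss exponent. Blow-up
at this exponent is due to Schaeffer \cite{Schaeffer} for $n=2,3$, and to
Yordanov and Zhang \cite{YZ} and Zhou \cite{Zhou} for $n\geq4$. Takamura and
Wakasa \cite{TW} obtained the sharp lifespan bound $\exp(C\eps^{-p(p-1)})$ in
high dimensions by an iteration argument. Zhou and Han \cite{ZH} gave a simpler
proof, based on self-similar solutions of the linear equation and a
second-order differential inequality. Ikeda, Sobajima and Wakasa \cite{ISW}
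simplified it further with a test function method, which in the critical case
leads to a first-order differential inequality.

For scale-invariant damping and mass outside the oscillatory regime, critical
blow-up is studied in \cite{IS,LPT}, among other works. In the oscillatory
regime, Marcon, Nunes do Nascimento and Santos treated the subcritical case
$\gamma_\alpha<0$ in \cite{MNS1} and the critical case $\gamma_\alpha=0$ in
\cite{MNS2}. Their critical proof follows the scheme of \cite{ZH}. It takes
from \cite{MNS1} a lower bound for $\int|u|^p\dd x$, which rests on the
asymptotics of a separated adjoint solution. A moment identity and boundary
formulas for the hypergeometric function then give a second-order differential
inequality for an iterated time integral of the nonlinear term, and a
comparison lemma concludes the argument.

Our aim is to prove the main theorem of \cite{MNS2} without these steps. For
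$\tau<\log(1+T)$, we test the equation once, with
\begin{equation}\label{eq:intro-psi}
 \psi=\rho\Bigl(\frac{\log(1+t)}{\tau}\Bigr)
 \bigl(\Phi_{1/p'}+\tau^{1/p'}\Phi_\theta\bigr),
 \qquad p'=\frac{p}{p-1}.
\end{equation}
Here $\rho$ is a cutoff, and $\Phi_{1/p'}$ and $\Phi_\theta$ are positive
self-similar solutions of the linear equation, the second being more singular
at the light cone. Young's inequality eliminates $u$ and leaves an explicit
integral, to which $\Phi_{1/p'}$ contributes $O(\tau^{2-p'})$. The function
$\Phi_\theta$ can be added with the large coefficient $\tau^{1/p'}$ without
changing this order, and it raises the contribution of the data to
$\eps\tau^{1/p'}$. The resulting inequality
$\eps\tau^{1/p'}\leq C\tau^{2-p'}$ is the lifespan estimate.

The separate ingredients are known. Eliminating $u$ by Young's inequality is
the test function method of Mitidieri and Pohozaev \cite{MP}. Self-similar
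weights go back to Zhou; see \cite{Zhou,ZH}. The family used here is that of
\cite{MNS2}, whose authors observed that its series has positive coefficients
in the oscillatory regime. A second, more singular member of such a family is
used in \cite{IS,ISW} to obtain a lower bound from the data. Logarithmic
cutoffs are classical in capacity estimates, and Maeder-Wolland and Takamura
\cite{MT} recently used one, with no differential inequality, to prove the
bound $\exp(C\eps^{-(p-1)})$ for wave equations with a critical weighted
nonlinearity $|\nabla u|^p$. The contribution of this note is the combination
\eqref{eq:intro-psi}, which reaches the Strauss-critical bound directly. We
have not found it in the literature, even for the wave equation.

Section~\ref{sec:notation} fixes the notation and states the result.
Section~\ref{sec:adjoint} constructs the self-similar solutions and bounds them
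by comparison with a binomial series. Section~\ref{sec:proof} proves the
theorem. No result from the papers above is used in the proofs.

\section{Notations and main result}\label{sec:notation}

The following notation is in force from now on.

\begin{enumerate}[label=$(\mathrm{D}\arabic*)$]
\item (Variables and operator) We write
\[
 s:=1+t,\qquad k:=1+\ell>0,\qquad b:=\frac{k(n-2)-1}{2},\qquad
 \Lop:=\partial_t^2-s^{2k-2}\Delta+\mu^2s^{-2}.
\]
The operator $\Lop$ is its own formal adjoint.

\item (Cone and propagation region) We set
\[
 h(t,x):=s^k-k|x|,\qquad
 \mathcal C:=\{(t,x): t>-1,\ h(t,x)>0\}.
\]
Given $0<R<1/k$, let $d:=1-kR\in(0,1)$. The propagation region of the ball
$\{|x|\leq R\}$ is
\[
 K:=\Bigl\{(t,x): t\geq0,\ |x|\leq R+\frac{s^k-1}{k}\Bigr\}
 =\{(t,x): t\geq0,\ h(t,x)\geq d\}\subset\mathcal C.
\]

\item (Constants) The letter $C$ stands for positive constants determined by
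$n,\ell,\mu,\alpha,p,R,f,g$. They never depend on $\eps$, $u$, $T$, or the
parameter $\tau$.
\end{enumerate}

\begin{definition}[Weak solution with finite speed of propagation]
\label{def:solution}
Let $T\in(0,\infty]$, and let $f,g\in L^1(\R^n)$ be supported in
$\{|x|\leq R\}$. We call $u\in L^p_{\mathrm{loc}}([0,T)\times\R^n)$ a weak
solution of \eqref{eq:main} on $[0,T)$ with finite speed of propagation if
$u=0$ a.e.\ outside $K$ and
\begin{equation}\label{eq:weak}
 \eps D(\psi)
 =\int_0^T\!\!\int_{\R^n}
 \bigl(u\,\Lop\psi-s^{-\alpha}|u|^p\psi\bigr)\dd x\dd t
\end{equation}
for all $\psi\in C_c^\infty([0,T)\times\R^n)$, where
\[
 D(\psi):=\int_{|x|\leq R}\bigl(g(x)\psi(0,x)-f(x)\psi_t(0,x)\bigr)\dd x.
\]
\end{definition}

As in \cite{MNS2}, the same radius $R$ bounds the support of the data and
defines the propagation region.

\begin{theorem}[Critical blow-up and lifespan estimate]\label{thm:main}
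Let $n\geq1$, $\ell>-1$, $\mu^2>1/4$, $\alpha\in\R$ and $p>1$ satisfy
$\gamma_\alpha(n,\ell;p)=0$. Let $f,g\in L^1(\R^n)$ be nonnegative, not both
zero, and supported in $\{|x|\leq R\}$, where $0<R<(1+\ell)^{-1}$. There is a
constant $C$ such that, whenever $\eps>0$ and \eqref{eq:main} has a solution on
$[0,T)$ in the sense of Definition~\ref{def:solution},
\begin{equation}\label{eq:lifespan}
 \log(1+T)\leq C\max\bigl\{1,\eps^{-p(p-1)}\bigr\}.
\end{equation}
In particular, the lifespan $T_\eps$ is finite for every $\eps>0$, and
$T_\eps\leq\exp(C\eps^{-p(p-1)})$ for $0<\eps\leq1$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~3]{MNS2}. That theorem assumes in
addition that $\ell\leq0$, $\alpha\geq0$, $(f,g)\in H^1\times L^2$,
$u\in C^1([0,T);L^1_{\mathrm{loc}})$, and
$g+\bigl(\frac{kn-1}{2}-\frac kp\bigr)f\geq0$.
\end{remark}

The damped equation reduces to \eqref{eq:main} by the substitution used in
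\cite[Corollary~5]{MNS2}.

\begin{corollary}[Damped problem]
Let $n,\ell,R,f,g$ be as in Theorem~\ref{thm:main}. Suppose that $\mu_1\geq0$,
that $\delta:=(\mu_1-1)^2-4\mu_2^2<0$, and that $p>1$ satisfies
$\gamma_0(n+\mu_1/k,\ell;p)=0$. Then \eqref{eq:lifespan} holds for every weak
solution on $[0,T)$, supported in $K$, of
\[
 w_{tt}-s^{2\ell}\Delta w+\mu_1s^{-1}w_t+\mu_2^2s^{-2}w=|w|^p,
 \qquad (w,w_t)|_{t=0}=\eps(f,g).
\]
\end{corollary}

\begin{proof}
The function $u=s^{\mu_1/2}w$ solves \eqref{eq:main} with
$\mu^2=(1-\delta)/4>1/4$, $\alpha=\mu_1(p-1)/2$, and the nonnegative data
$\eps(f,g+\mu_1f/2)$. For this $\alpha$ we have
$\gamma_\alpha(n,\ell;p)=\gamma_0(n+\mu_1/k,\ell;p)=0$, so
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Self-similar adjoint functions}\label{sec:adjoint}

We solve $\Lop\Phi=0$ by a power series in $|x|^2$. The function $\Phi_\theta$
below is the hypergeometric solution of \cite{MNS2} with parameter
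$\beta=1+b+k\theta$. All the properties we need follow from the recursion for
its coefficients.

\begin{lemma}[Positive adjoint solutions]\label{lem:adjoint}
Let $\mu^2>1/4$. For each $\theta>0$ there are
$\Phi_\theta\in C^\infty(\mathcal C)$ and $C_\theta>0$ such that, in
$\mathcal C$,
\begin{equation}\label{eq:Phi}
 \Lop\Phi_\theta=0,\qquad
 \Phi_\theta\geq s^{-b-k\theta},\qquad
 \Phi_\theta+s|\partial_t\Phi_\theta|\leq C_\theta\,s^{-b}h^{-\theta}.
\end{equation}
If $b+k\theta>0$, then also $\partial_t\Phi_\theta<0$.
\end{lemma}

\begin{proof}
Let $z:=k^2|x|^2s^{-2k}$, so that $0\leq z<1$ in $\mathcal C$, and let
$q_j:=b+k\theta+2kj$. Define $c_0:=1$ and
\begin{equation}\label{eq:recursion}
 \frac{c_{j+1}}{c_j}
 :=\frac{q_j(q_j+1)+\mu^2}{k^2(2j+2)(2j+n)}
 =\frac{\bigl(j+\frac\theta2+\frac{n-2}{4}\bigr)^2
        +\frac{1}{4k^2}\bigl(\mu^2-\frac14\bigr)}
       {(j+1)\bigl(j+\frac n2\bigr)}.
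\end{equation}
This ratio is positive because $\mu^2>1/4$, and it equals
$1+(\theta-2)/j+O(j^{-2})$ as $j\to\infty$. Hence $\sum c_jz^j$ has positive
coefficients and radius of convergence one. The function
\[
 \Phi_\theta:=s^{-q_0}\sum_{j\geq0}c_jz^j
 =\sum_{j\geq0}c_j\,s^{-q_j}(k|x|)^{2j}
\]
is therefore smooth in $\mathcal C$, may be differentiated term by term, and
satisfies $\Phi_\theta\geq s^{-q_0}$. Since
\begin{align*}
 (\partial_t^2+\mu^2s^{-2})(s^{-q_0}z^j)
 &=\bigl(q_j(q_j+1)+\mu^2\bigr)s^{-q_0-2}z^j,\\
 s^{2k-2}\Delta(s^{-q_0}z^{j+1})
 &=k^2(2j+2)(2j+n)\,s^{-q_0-2}z^j,
\end{align*}
the recursion \eqref{eq:recursion} gives $\Lop\Phi_\theta=0$. Moreover,
$s\,\partial_t\Phi_\theta=-s^{-q_0}\sum q_jc_jz^j$, which is negative if
$q_0>0$.

For the upper bound, write $(1-z)^{-\theta}=\sum a_jz^j$, where $a_0=1$ and
$a_{j+1}/a_j=(j+\theta)/(j+1)$. The positive sequences $(j+1)c_j$ and $a_j$
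both have consecutive ratios $1+(\theta-1)/j+O(j^{-2})$. Their quotient thus
has consecutive ratios $1+O(j^{-2})$, and so is bounded. It follows that
$(1+|q_j|)c_j\leq C_\theta a_j$ for all $j$. Using
$1-z\geq1-\sqrt z=s^{-k}h$, we obtain
\[
 \Phi_\theta+s|\partial_t\Phi_\theta|
 \leq C_\theta\,s^{-q_0}(1-z)^{-\theta}
 \leq C_\theta\,s^{-b}h^{-\theta}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now insert \eqref{eq:intro-psi} into the weak formulation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta:=1+1/k$. Then $b+k\theta=(kn+1)/2>0$, so Lemma~\ref{lem:adjoint}
gives $\Phi_\theta>0$ and $\partial_t\Phi_\theta<0$. The assumptions on $f$ and
$g$ therefore imply $D(\Phi_\theta)>0$. Choose $\tau_0\geq1$, independent of
$\eps$, such that
\begin{equation}\label{eq:tau0}
 \tau_0^{1/p'}D(\Phi_\theta)\geq2\,|D(\Phi_{1/p'})|.
\end{equation}
To prove \eqref{eq:lifespan}, it suffices to show that every $\tau$ with
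$\tau_0\leq\tau<\log(1+T)$ satisfies $\tau\leq C\eps^{-p(p-1)}$. Fix such a
$\tau$, and let $K_\tau:=K\cap\{s<e^\tau\}$.

\smallskip
\noindent\emph{The test function.}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac12]$, positive
on $(-\infty,1)$, and zero on $[1,\infty)$. Put $\rho:=\chi^m$ for a fixed
integer $m\geq2p'$, so that $|\rho'|+|\rho''|\leq C\chi^{m-2}\leq C\rho^{1/p}$.
Define
\[
 \eta(t):=\rho\Bigl(\frac{\log s}{\tau}\Bigr),\qquad
 \Psi:=\Phi_{1/p'}+\tau^{1/p'}\Phi_\theta,\qquad
 \psi:=\eta\Psi.
\]
Since $s\eta'=\rho'/\tau$, $s^2\eta''=\rho''/\tau^2-\rho'/\tau$ and
$\tau\geq1$, we have $s|\eta'|+s^2|\eta''|\leq C\tau^{-1}\eta^{1/p}$. Also,
$\Lop\psi=\eta''\Psi+2\eta'\Psi_t$ because $\Lop\Psi=0$. Hence \eqref{eq:Phi}
gives, on $K_\tau$,
\begin{equation}\label{eq:psi}
 \psi\geq\eta\,s^{-b-k/p'}>0,\qquad
 |\Lop\psi|\leq\frac{C}{\tau}\,\eta^{1/p}s^{-b-2}
 \bigl(h^{-1/p'}+\tau^{1/p'}h^{-\theta}\bigr).
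\end{equation}

The function $\psi$ may be used in \eqref{eq:weak}. Indeed, it vanishes for
$t\geq e^\tau-1$, and $e^\tau-1<T$. Multiply it by a smooth function of $h$
that is $0$ for $h\leq d/4$ and $1$ for $h\geq d/2$. This factor equals $1$
near $K$, and in particular near $x=0$. The product, extended by zero, belongs
to $C_c^\infty([0,T)\times\R^n)$ and agrees with $\psi$ near $K$.

\smallskip
\noindent\emph{Young's inequality.}
As $\eta=1$ near $t=0$, \eqref{eq:tau0} gives
$D(\psi)=D(\Psi)\geq\frac12\tau^{1/p'}D(\Phi_\theta)$. On $K_\tau$ we have
\[
 u\,\Lop\psi\leq s^{-\alpha}\psi\,|u|^p
 +(s^{-\alpha}\psi)^{1-p'}|\Lop\psi|^{p'},
\]
and the integrand in \eqref{eq:weak} vanishes a.e.\ outside $K_\tau$. Therefore
\begin{equation}\label{eq:young}
 \eps\,\tau^{1/p'}
 \leq C\iint_{K_\tau}(s^{-\alpha}\psi)^{1-p'}|\Lop\psi|^{p'}\dd x\dd t
 \leq C\tau^{-p'}\iint_{K_\tau}
 s^{E}\bigl(h^{-1}+\tau h^{-\theta p'}\bigr)\dd x\dd t.
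\end{equation}
The second inequality follows from \eqref{eq:psi}. The powers of $\eta$ cancel
because $p'/p=p'-1$, and the power of $s$ is
\[
 E:=(p'-1)\Bigl(\alpha+b+\frac{k}{p'}\Bigr)-p'(b+2)
 =\frac{\alpha-2p}{p-1}+\frac kp-b.
\]
The assumption on $p$ determines $E$, since by \eqref{eq:gamma}
\begin{equation}\label{eq:critical}
 E+k(n-1)+1
 =\frac{\alpha-2p}{p-1}+\frac kp+\frac{kn+3}{2}
 =\frac{\gamma_\alpha(n,\ell;p)}{2p(p-1)}=0.
\end{equation}

\smallskip
\noindent\emph{The remaining integral.}
For fixed $t$, use polar coordinates in $x$, with $h\in[d,s^k]$ as the radial
variable. The Jacobian is $|x|^{n-1}/k\leq Cs^{k(n-1)}$. By \eqref{eq:young}
and \eqref{eq:critical},
\[
 \eps\,\tau^{1/p'}
 \leq C\tau^{-p'}\int_1^{e^\tau}
 \biggl(\int_d^{s^k}\bigl(h^{-1}+\tau h^{-\theta p'}\bigr)\dd h\biggr)
 \frac{\mathrm{d}s}{s}.
\]
Since $\theta p'>1$, the inner integral is at most
$k\tau+\log(1/d)+C\tau\leq C\tau$. Thus $\eps\tau^{1/p'}\leq C\tau^{2-p'}$.
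Finally,
\[
 2-p'-\frac1{p'}=\frac1p-\frac1{p-1}=-\frac{1}{p(p-1)},
\]
and so $\tau\leq C\eps^{-p(p-1)}$, as required.
\end{proof}

\begin{remark}[The wave equation]
The hypothesis $\mu^2>1/4$ served only to make the ratios \eqref{eq:recursion}
positive. They are also positive whenever $\mu^2\geq0$ and $q_0>0$. Take
$\ell=\mu=\alpha=0$ and $n\geq2$, and let $p$ be the Strauss exponent. The two
values of $q_0$ in the proof are then $\frac{n-1}{2}-\frac1p$ and
$\frac{n+1}{2}$, and the first is positive because $(n-1)p=n+1+2/p>2$. For this
equation, $R<1$ can be arranged by scaling. The same proof therefore gives the
critical lifespan bound of \cite{TW,ZH} for $u_{tt}-\Delta u=|u|^p$ with
nonnegative, nontrivial, compactly supported data.
\end{remark}

\end{document}
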